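\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vor}{Vor}

\title{Outerplanarity and Independence in the Hyperbolic Plane:\\ Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bläsius, von der Heydt, Kisfaludi-Bak, Wilhelm, and van Wordragen (SoCG 2025)
proved that $n$ points of the hyperbolic plane with pairwise distance at least
$2r$ have a $(1+\Oh(\frac{\log n}{r}))$-outerplanar Delaunay complex. They
deduced that an independent set of size $k$ among $n$ hyperbolic disks of radius
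$r$ can be found in $n^{\Oh(1+\frac1r\log k)}$ time. We give short proofs of both
results.

First, we derive the outerplanarity bound for all radii at once from one
inequality, which limits the area gained by taking the convex hull of a convex
polygon and a point. Second, we replace the dynamic program over sphere cut
decompositions by a recurrence that deletes vertices and splits the graph into
connected components.
\end{abstract}

\section{Introduction}

A \emph{hyperbolic uniform disk graph} of radius $r$ has points of the hyperbolic
plane $\Hyp^2$ as its vertices, and two of them are adjacent if the disks of
radius $r$ around them intersect. Since $\Hyp^2$ cannot be rescaled, the radius
matters. Tiny radii give graphs that resemble Euclidean unit disk graphs, whereas
logarithmic radii occur in models of complex networks~\cite{Krioukov}.

The radius also governs the complexity of \textsc{Independent Set}. The
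algorithms for Euclidean disks apply for every $r$~\cite{Berg,MP}. For constant
$r$, Kisfaludi-Bak~\cite{KB} obtained the running time $n^{\Oh(\log n)}$. Bläsius,
von der Heydt, Kisfaludi-Bak, Wilhelm, and van Wordragen~\cite{BHKWW} extended
this to all radii, reaching polynomial time for $r\in\Omega(\log n)$. Their
algorithm rests on a structural theorem about the Delaunay complex of the unknown
solution. Some dependence on the solution is to be expected, as graphs of radius
$\Theta(\log n)$ can have unbounded tree-independence number~\cite{BDHM}.

The proofs in~\cite{BHKWW}, which are the only ones we know of, have many parts.
The structural proof perturbs the points into general position and distinguishes
two ranges of $r$. Large radii are treated with the angle of parallelism and
Euler's formula, and small radii with nested polygons drawn through the layers of
the complex. The algorithm uses sphere cut decompositions, normalizes their nooses
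to polygons with ideal vertices, and needs a geometric induction to show that
suitable hierarchies of such polygons encode independent sets.

\paragraph{Our contribution.}
We reprove the structural theorem and the algorithm without any of these steps.

\begin{theorem}[first proved in~\cite{BHKWW}]\label{thm:outer}
Suppose that $n$ sites in $\Hyp^2$ have pairwise distance at least $2r>0$. In
their Delaunay complex, every site is at most $30\ln(n)/r$ edges away from a site
with an unbounded Voronoi cell. In particular, the outerplanarity of the complex
is at most $1+30\ln(n)/r$.
\end{theorem}

\begin{theorem}[first proved in~\cite{BHKWW}]\label{thm:exact}
Given the $n$ disks of a hyperbolic uniform disk graph of radius $r$ and an
integer $k\ge1$, the existence of an independent set of size $k$ can be decided in
time
\[\min\Big\{n^{\Oh(1+\frac1r\log k)},\ 2^{\Oh(\sqrt n)},\ n^{\Oh(\sqrt k)}\Big\}.\]
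\end{theorem}

As in~\cite{BHKWW}, the last two bounds are quoted from the literature on
Euclidean disks, and the work lies in the first. For it, the only external theorem
we need is the classical bound on the treewidth of planar graphs of small radius.
We use no lemma of~\cite{BHKWW}. The clique-based separator theorem of that paper
is independent of the two results and is not discussed here.

Several of our ideas have earlier sources. The plan of playing exponential area
growth against the small area of hyperbolic polygons comes from the small-radius
case of~\cite{BHKWW}, as does the use of a right triangle inside a Voronoi cell.
Measuring a breadth-first search by the volume of the cells it has reached is the
method of Bonifas, Di Summa, Eisenbrand, Hähnle, and Niemeier~\cite{Bonifas} for
the diameter of polyhedra. Guessing pieces of a decomposition defined by the
solution goes back to Har-Peled~\cite{HP} and, for Voronoi diagrams, to Marx and
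Pilipczuk~\cite{MP}. Dynamic programming over the components left by small
separators is due to Arnborg, Corneil, and Proskurowski~\cite{ACP}, and our
variant is close in spirit to the container method~\cite{Containers}. What we add
is the hull inequality (Lemma~\ref{lem:hull}), its application to arbitrary sets
of cells (Lemma~\ref{lem:expand}), and the formulation of the algorithm in
Section~\ref{sec:algo}.

\paragraph{Outline.}
Section~\ref{sec:prelim} collects standard facts and Section~\ref{sec:overview}
sketches the arguments. Sections~\ref{sec:outer} and~\ref{sec:algo} prove the two
theorems, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and treewidth.}
For a vertex set $U$, we let $N(U)$ be the set of vertices outside $U$ that have a
neighbor in $U$. We identify connected components with their vertex sets. A
\emph{tree decomposition} assigns vertex sets, called \emph{bags}, to the nodes of
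a tree, such that every edge lies in a bag and the bags containing any given
vertex form a nonempty subtree. Robertson and Seymour~\cite{RS} showed the
following.
\begin{quote}
If all vertices of a planar graph are within distance $\rho$ of one vertex, then
the graph has treewidth at most $3\rho+1$, i.e., a tree decomposition with bags of
size at most $3\rho+2$.
\end{quote}
The \emph{outerplanarity} of a plane graph is the number of rounds needed to
delete it, where a round deletes all vertices on the outer face. Each round
exposes the remaining neighbors of the deleted vertices. So if every vertex is
within distance $d$ of a vertex on the outer face, the outerplanarity is at most
$d+1$.

\paragraph{Hyperbolic geometry.}
The curvature is $-1$ and disks are closed. In the Beltrami--Klein model, lines
are straight, so convexity behaves as in the Euclidean plane. A disk of radius $r$
has area $4\pi\sinh^2\frac r2$. The area of a triangle is $\pi$ minus its angle
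sum, so a convex $m$-gon has area less than $m\pi$.

In the Poincaré disk, a point $z\in\mathbb C$ at distance $a$ from $0$ satisfies
$|z|=\tanh\frac a2$, and the triangle with corners $0,z,u$ has area
$2\,|\arg(1-\bar zu)|$.\footnote{To verify this standard formula, apply the
isometry $x\mapsto(x-z)/(1-\bar zx)$, which maps $0,z,u$ to
$-z,\,0,\,(u-z)/(1-\bar zu)$. It shows that the hyperbolic angle at $z$ is the
Euclidean one minus $|\arg(1-\bar zu)|$. The same holds at $u$, and the angles at
$0$ agree.} The area is thus at most $2\arcsin|z|$, and it equals
$2\arctan(|z||u|)$ if the angle at $0$ is a right angle. On $[0,1]$ we have
$\arcsin x\le\frac\pi2x$ and $\arctan x\ge\frac\pi4x$. Hence a triangle $\Delta$
satisfies
\begin{align}
\area(\Delta)&\le\pi\tanh\tfrac a2
 &&\text{if it has a side of length $a$,}\label{eq:upper}\\
\area(\Delta)&\ge\tfrac\pi2\tanh\tfrac a2\tanh\tfrac b2
 &&\text{if it is right-angled with legs $a$ and $b$.}\label{eq:lower}
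\end{align}

\paragraph{Delaunay complexes and Voronoi diagrams.}
Let $S\subset\Hyp^2$ be a finite nonempty set of \emph{sites}. The \emph{cell}
$\Vor(s)$ consists of the points that are at least as close to $s$ as to every
other site. It is an intersection of $|S|-1$ closed half-planes. The cells tile
$\Hyp^2$, so at least one is unbounded. Their sides and corners are the
\emph{Voronoi edges} and \emph{Voronoi vertices}. The \emph{Delaunay complex}
$\cD(S)$ is the connected plane graph on $S$ that joins two sites if their cells
share a Voronoi edge. Sites with unbounded cells lie on its outer face. If the
sites have pairwise distance at least $2r$, then each cell contains the disk of
radius $r$ around its site. We never assume general position.

\section{Overview of our techniques}\label{sec:overview}

For the outerplanarity bound, place a light at a site of a set $U$. Apart from a
null set, every point in the cells of $U$ lies between the light and the cell of a
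neighbor of $U$. The region between a point and a cell is small compared with the
cell, because the cell is convex and contains a disk of radius $r$. So the
neighbors of $U$ have large total area, and every step of a breadth-first search
multiplies the area reached by $e^{\Omega(r)}$. The bounded cells have polynomial
total area, which forces the search to meet an unbounded cell early.

For the algorithm, cut the cells of a solution into triangles. There are only
polynomially many candidates for such a triangle, and once we have guessed one, we
may take its site and discard all other disks that meet it. The graph then falls
apart into components, which we solve separately. By the outerplanarity bound, the
triangles can be ordered so that every component that arises is determined by few
of them. A table of all components of this kind is therefore small.

\section{Outerplanarity of hyperbolic Delaunay complexes}\label{sec:outer}

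\subsection{Adding a point to a convex polygon}

We begin with the only geometric estimate of the proof.

\begin{lemma}\label{lem:hull}
Let $C$ be a bounded convex polygon that contains a disk of radius $r$, let
$o\notin C$, and let $E=\conv(C\cup\{o\})\setminus C$. Then
$\area(C)\ge(e^{r/5}-1)\area(E)$.
\end{lemma}

\begin{proof}
Let $c$ be the center of the disk. Let the two tangents from $o$ touch $C$ in $p$
and $q$, where $a:=|cp|\ge|cq|$. Every ray from $o$ that meets $C$ crosses the
segment $pq$ and the path $pcq$, and both lie in $C$. As $C$ is convex, the points
of $E$ on the ray come before these crossings. So $E$ is covered by the triangle
$opq$, and also by the two triangles $opc$ and $ocq$. With~\eqref{eq:upper} we get
\[\area(E)\le\pi\qquad\text{and}\qquad\area(E)\le2\pi\tanh\tfrac a2.\]
On the other hand, $C$ contains the disk. It also contains the triangle spanned by
$p$ and the diameter of the disk perpendicular to $cp$, which consists of two
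right triangles with legs $a$ and $r$. With~\eqref{eq:lower} we get
\[\area(C)\ge4\pi\sinh^2\tfrac r2\qquad\text{and}\qquad
  \area(C)\ge\pi\tanh\tfrac a2\tanh\tfrac r2.\]
Thus $\area(C)/\area(E)\ge\max\{4\sinh^2\frac r2,\ \frac12\tanh\frac r2\}$. For
$r\ge1$, the first term exceeds $e^r-2\ge e^{r/5}-1$. The second term is at least
$e^{r/5}-1$ for $r=0$ and $r=1$, and hence on $[0,1]$ by concavity.
\end{proof}

\subsection{Expansion of Voronoi cells}

Now let $S$ be a set of $n$ sites with pairwise distance at least $2r$. For
$U\subseteq S$, let $A(U)$ be the total area of the cells of $U$. Neighborhoods
refer to $\cD(S)$.

\begin{lemma}\label{lem:expand}
If all sites in $U\cup N(U)$ have bounded cells, then
$A(U\cup N(U))\ge e^{r/5}A(U)$.
\end{lemma}

\begin{proof}
We may assume that $U$ is nonempty. Fix $o\in U$ and let $K$ be the union of the
cells of $U$, a compact set. Let $x\ne o$ be an interior point of one of these
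cells. Discarding a null set of points $x$, we assume that the ray from $o$
through $x$ contains no Voronoi vertex. The last point of $K$ on this ray then
lies on a Voronoi edge between a site in $U$ and a site $t\notin U$. Hence
$t\in N(U)$ and $x\in\conv(\Vor(t)\cup\{o\})\setminus\Vor(t)$. So these sets, for
$t\in N(U)$, cover almost all of $K$. Summing Lemma~\ref{lem:hull} over $t$ gives
$A(N(U))\ge(e^{r/5}-1)A(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $s\in S$, and let $d$ be the distance in $\cD(S)$ from $s$ to the nearest site
with an unbounded cell. We may assume $d\ge1$, so $n\ge2$. If $r\le1/n$, then
$d<n\le1/r$ and we are done. Let $r>1/n$, and let $B_i$ be the set of sites within
$i$ edges of $s$. The cells of $B_{d-1}$ are bounded and have fewer than $n$ sides
each, so $A(B_{d-1})\le\pi n^2$. Moreover,
\[A(B_0)\ge4\pi\sinh^2\tfrac r2=\pi e^r(1-e^{-r})^2\ge\pi e^r/(4n^2).\]
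Applying Lemma~\ref{lem:expand} to $B_0,\dots,B_{d-2}$ gives
$A(B_{d-1})\ge e^{r(d-1)/5}A(B_0)$. Together, these bounds yield
$e^{rd/5}\le4n^4\le n^6$, i.e., $d\le30\ln(n)/r$.
\end{proof}

\section{Exact algorithm for independent set}\label{sec:algo}

Let $G=(V,E)$ be the input graph, where $V$ is the set of disk centers and $D_v$
is the disk of radius $r$ around $v$. We assume the usual real RAM, with centers
given by coordinates in a model of $\Hyp^2$. Put
\[d=\lfloor30\ln(k)/r\rfloor\qquad\text{and}\qquad w=12d+17.\]

\subsection{The dynamic program}

Fix a bounded convex polygon $Q$ with $\Oh(n)$ sides that has $V$ in its interior,
e.g., the convex hull of small triangles around the centers. Consider the lines
through the sides of $Q$ and the perpendicular bisectors of pairs of distinct
centers, and let $P$ be the set of the $\Oh(n^4)$ points in which two such lines
cross. A \emph{move} is a triple $\tau=(s,p,q)\in V\times P\times P$. Its
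\emph{apex} is $s$, and it \emph{deletes} the vertex set
\[Z(\tau)=\{v\in V: D_v\text{ meets }D_s\text{ or the triangle }spq\}.\]
In particular, a move deletes its apex and all neighbors of the apex.

Let $\cF$ consist of the connected components of all graphs obtained from $G$ by
at most $w$ moves, including $G$ itself. For $C\in\cF$, in order of increasing
size, compute
\begin{equation}\label{eq:dp}
f(C)=\max_{\substack{\tau=(s,p,q)\\ Z(\tau)\cap C\ne\emptyset}}
 \Big(|\{s\}\cap C|+\sum_{C'}f(C')\Big),
\end{equation}
where $C'$ ranges over those components of $G[C\setminus Z(\tau)]$ that belong to
$\cF$. Answer yes if the values $f(C)$ of the components of $G$ sum to at least
$k$.

There are $\Oh(n^9)$ moves, so this takes $n^{\Oh(w)}$ time. Every $C\in\cF$
contains an independent set of size $f(C)$: by induction, take such a set in each
$C'$, and add $s$ if $s\in C$. Thus the answer yes is always correct. It remains
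to show that the algorithm cannot miss a solution.

\subsection{The triangles of a solution}

Fix an independent set $S$ of size $k$. Its points have pairwise distance more
than $2r$, and we use them as sites. For each $s\in S$, the \emph{clipped cell}
$\Vor(s)\cap Q$ is a convex polygon with corners in $P$ and with $s$ in its
interior. Joining every site to the corners of its clipped cell triangulates $Q$.
We regard each triangle as a move whose apex is its site. Let $H$ be the graph on
the triangles in which two are adjacent if they share a side.

\begin{lemma}\label{lem:order}
The triangles can be ordered as $\tau_1,\tau_2,\dots$ such that, for every
$i\ge0$, each component $K$ of $H-\{\tau_1,\dots,\tau_i\}$ has at most $w$
neighbors in $H$.
\end{lemma}

\begin{proof}
Add the vertices of the triangulation to $H$, and join each triangle to its three
corners. Add one more vertex $\infty$, joined to all vertices on the boundary of
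$Q$. The resulting graph is planar. In it, sites whose clipped cells intersect
have distance at most $4$, via a common corner. A site whose cell meets the
boundary of $Q$ has distance at most $3$ from $\infty$. By
Theorem~\ref{thm:outer}, every site has a path of length at most $d$ in $\cD(S)$
to a site with an unbounded cell. Following it up to the first cell that meets the
boundary of $Q$ shows that every site is within distance $4d+3$ of $\infty$. Hence
every vertex is within distance $4d+5$ of $\infty$. By~\cite{RS}, the graph, and
with it $H$, has a tree decomposition with bags of size at most $3(4d+5)+2=w$.

Root this decomposition of $H$ and sort the triangles by increasing depth of their
topmost bags. The bags that meet $K$ form a subtree, whose root $\beta$ is the
topmost bag of some triangle in $K$. Every neighbor of $K$ occurs in this subtree.
It also precedes all triangles of $K$ in the order, so its topmost bag is not
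deeper than $\beta$. Therefore $N(K)\subseteq\beta$.
\end{proof}

To transfer this from $H$ to $G$, let $X_v$ be the set of triangles that delete
the vertex $v\in V$.

\begin{lemma}\label{lem:trace}
Each $X_v$ is nonempty and connected in $H$, and $X_u\cap X_v\neq\emptyset$ for
every edge $uv$ of $G$. The only vertex of $S$ that a triangle deletes is its
apex.
\end{lemma}

\begin{proof}
The triangles containing a given point are connected in $H$. As triangles are
closed, the same holds for the triangles meeting the nonempty convex set
$D_v\cap Q$. Any other triangle in $X_v$ has an apex $s$ with
$D_s\cap D_v\ne\emptyset$. In that case, all triangles with apex $s$ belong to
$X_v$. They form a cycle in $H$, and one of them meets $D_v$, since the midpoint
of $sv$ lies in $D_v\cap D_s\cap Q\subseteq D_v\cap\Vor(s)\cap Q$. So $X_v$ is
connected. For an edge $uv$, a triangle containing the midpoint of $uv$ belongs to
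$X_u\cap X_v$.

Finally, a triangle with apex $s$ and the disk $D_s$ both lie in $\Vor(s)$. If
$t\in S$, a point of $D_t\cap\Vor(s)$ is within distance $r$ of both $t$ and $s$,
which forces $t=s$.
\end{proof}

\subsection{Solving independent set}

We now play the moves in the order of Lemma~\ref{lem:order}. Let
$G_i=G-(Z(\tau_1)\cup\dots\cup Z(\tau_i))$.

\begin{lemma}\label{lem:complete}
Every component $C$ of every $G_i$ belongs to $\cF$ and satisfies
$f(C)\ge|S\cap C|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trace}, the set $\bigcup_{v\in C}X_v$ is connected in $H$. It
avoids $\tau_1,\dots,\tau_i$, so it lies in a component $K$ of
$H-\{\tau_1,\dots,\tau_i\}$. Let $u\in N(C)$. The connected set $X_u$ meets $K$.
It also contains one of $\tau_1,\dots,\tau_i$, because $u$ is not a vertex of
$G_i$. Hence it meets $N(K)$. So the at most $w$ moves in
$N(K)\subseteq\{\tau_1,\dots,\tau_i\}$ delete all of $N(C)$ and nothing of $C$.
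This shows $C\in\cF$.

We prove the inequality by induction on $|C|$. Let $\tau_j$ be the first triangle
that deletes a vertex of $C$, and let $s$ be its apex. Then $C$ is a component of
$G_{j-1}$. Thus the components $C'$ of $G[C\setminus Z(\tau_j)]$ are components of
$G_j$, and in particular they belong to $\cF$. Since $Z(\tau_j)\cap S=\{s\}$,
choosing the move $\tau_j$ in~\eqref{eq:dp} gives
\[f(C)\ge|\{s\}\cap C|+\sum_{C'}|S\cap C'|=|S\cap C|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $G$ has an independent set of size $k$, then Lemma~\ref{lem:complete} for
$G_0=G$ shows that the dynamic program answers yes. We have seen the converse, and
the running time is $n^{\Oh(w)}=n^{\Oh(1+\frac1r\log k)}$.

Given $n$ Euclidean disks of arbitrary radii, one can decide whether $k$ of them
are pairwise disjoint in $2^{\Oh(\sqrt n)}$ time~\cite[Corollary~2.4]{Berg} and in
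$n^{\Oh(\sqrt k)}$ time~\cite{MP}. Both results apply here, since the Poincaré
model displays hyperbolic disks as Euclidean disks. Running the three algorithms
in parallel gives the stated minimum.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph{Summary.}
The outerplanarity bound follows from the fact that Delaunay complexes of
well-separated sites expand when sites are weighted by the areas of their cells.
The algorithm follows by playing the triangles of a solution in the order of a
tree decomposition. Replacing $|\{s\}\cap C|$ in~\eqref{eq:dp} by the weight of
this set, and taking $k=n$, also yields a maximum weight independent set in
$n^{\Oh(1+\frac1r\log n)}$ time for nonnegative weights.

\paragraph{Future directions.}
The proof of Lemma~\ref{lem:expand} uses only rays and convexity, so it is natural
to ask for an analogue of Lemma~\ref{lem:hull} in higher dimensions. This alone
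would not extend the algorithm, as Lemma~\ref{lem:order} relies on planarity.

\end{document}
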